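\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{The Market for Influence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An intermediary controls a receiver's information and sells influence to $n$ senders, each of whom privately knows his payoff from every action. This is a problem of optimal mechanism design for a public decision with multidimensional types. We solve it for any number of actions and a broad class of heterogeneous priors, up to an error of the order of one sender's stake; revenue itself is of order $\sqrt n$. The intermediary should hold an election and sell the ballots. Each sender's price list solves a single-agent screening problem with quadratic cost, and these problems interact only through one market-clearing matrix. Every nearly optimal mechanism is close to this one. The main tool is a Gaussian version of Border's theorem. In an extension, we show that dominant strategies typically cost a nonvanishing fraction of revenue.
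\end{abstract}

\begin{quote}
\dots unless the number of individuals in a group is quite small, or unless there is coercion or some other special device to make individuals act in their common interest, rational, self-interested individuals will not act to achieve their common or group interests.
---Mancur Olson, \emph{The Logic of Collective Action}, 1965
\end{quote}

\section{Introduction}

A regulator choosing among energy technologies is seldom approached by a single interested party. Hundreds of firms, associations, and donors have something at stake, and the think tank whose study will guide the decision can take money from all of them. It publishes only one study, however, and everyone lives with the result, whether or not he paid. How should such an intermediary sell her influence? How much can she earn, and whose interests does the study serve?

Boleslavsky and Kolb (2024) answer these questions for one sender, two states, three actions, and a one-dimensional type. Their applications point to a larger problem, with three difficulties. First, influence is a public good. What can be promised to one sender depends on what is promised to all the others, and no tractable exact description of these constraints is known. Second, a sender who cares about several actions has a multidimensional type, so the method of Myerson (1981) does not apply. Third, a sender who refuses to pay is still affected by the decision, so his outside option depends on both his type and the mechanism. The same difficulties confront anyone who must raise money from a collective choice among three or more alternatives.

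We study this problem with any finite decision problem for the receiver and any number of senders. Types are independent across senders and need not be identically distributed. A sender's values for the actions may be correlated, discrete or continuous, and no hazard-rate condition is imposed. We require that stakes be bounded and that no sender be \emph{known} to favor a particular direction.

Our main result (Theorem \ref{thm:main}) identifies a mechanism whose payoff falls short of the optimum by at most a constant times the largest individual stake. The constant does not depend on the number of senders. The mechanism is a \emph{ballot market}. A ballot assigns points, positive or negative, to each action. Every sender faces a posted price list, and a sender who buys nothing is assigned a default ballot. The intermediary adds up the ballots and, apart from a small correction, runs the test that would be chosen by a single sender whose type is the total. All incentive and participation constraints hold exactly.

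The price lists come from a decomposition. The intermediary treats each sender as the only customer of a multiproduct monopolist with quadratic cost, as in Rochet and Chon\'e (1998). The cost matrix is common to all senders. It is determined by a market-clearing condition: the ballots that are sold determine how close the election is, which determines how much influence a ballot delivers. Thus the entire interaction among $n$ senders is summarized by one matrix, whose size depends only on the number of actions.

The decomposition rests on a characterization of feasibility (Theorem \ref{thm:border}). When each sender is small, whether a profile of interim allocations can be delivered depends essentially on two statistics, its mean and its total covariance matrix. We give conditions on these statistics that are necessary and sufficient, up to a contraction proportional to the largest individual influence.

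The ballot market is essentially the only way to sell influence well: every nearly optimal mechanism makes nearly the same decisions (Theorem \ref{thm:rigid}). It follows that the intermediary keeps every extreme test in contention, however lopsided the senders' preferences are. Senders pay only for the chance of being pivotal, so she makes sure that the race is close.

We then restrict the intermediary in two ways. If truthful reporting must be a dominant strategy and types have a common density, she loses a nonvanishing fraction of her revenue, unless the decision splits into separate binary issues (Theorem \ref{thm:ds}). If every sender can veto the test and may be on either side of every issue, her revenue is exponentially small (Proposition \ref{prop:veto}).

\paragraph{Related Literature.} We take the intermediary, the representation of tests by influence bundles, and the possibility of coercion from Boleslavsky and Kolb (2024), who build on Kamenica and Gentzkow (2011) and Bergemann, Bonatti, and Smolin (2018). Threats against non-participants appear earlier in Jehiel, Moldovanu, and Stacchetti (1996, 1999).

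The closest results on revenue concern public goods with one-dimensional types. G\"uth and Hellwig (1986) derive optimal mechanisms from Myerson's virtual values. Rob (1989), Mailath and Postlewaite (1990), Hellwig (2003), and Xi and Xie (2021) study large populations. The $\sqrt n$ rate, and the idea of applying the central limit theorem to a sum of virtual values, belong to this literature; see also Al-Najjar and Smorodinsky (2000). There the optimal mechanism is known before limits are taken. With multidimensional types it is not, and finding it is our contribution.

Optimal multidimensional mechanisms are known to maximize a sum of suitable virtual values (Cai, Daskalakis, and Weinberg, 2012; Cai, Devanur, and Weinberg, 2016). For auctions of private goods, Border's (1991) theorem permits a reduction to single-agent problems (Alaei et al., 2012). Kolesnikov et al.\ (2022) and Yin (2026) use such a reduction to obtain Rochet--Chon\'e problems with an endogenous cost function, and they are our closest precedents in method. For public decisions this route is obstructed. Feasibility can be expressed through support functions (Goeree and Kushnir, 2023), but Gopalan, Nisan, and Roughgarden (2015) show that no computationally useful exact analogue of Border's theorem exists, even for one public project, unless the polynomial hierarchy collapses. Theorem \ref{thm:border} supplies an approximate analogue. For binary types and a binary decision, its necessity half is a version of the ``$2/\pi$ theorem'' of Khot et al.\ (2007).

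Vote buying has been studied as a way to maximize welfare (Lalley and Weyl, 2014; Goeree and Zhang, 2017; Eguia and Xefteris, 2021). Here it is derived from revenue maximization over all mechanisms, and the optimal tariff is generally not quadratic. Finally, Bayesian and dominant-strategy implementation are equivalent with one-dimensional linear types, but not in general (Gershkov et al., 2013). Yao (2017) and Yin (2026) establish revenue gaps in auctions. In Yin's model the gap vanishes as buyers enter and the number of goods is held fixed. For public decisions it persists.

\section{Model}

The players are a receiver (it), $n$ senders (each he), and an intermediary (she). They share a full-support prior on a finite set of states.

\paragraph{Receiver.} The receiver chooses an action in $\{0,1,\dots,d\}$, and action $0$ is optimal at the prior. A \emph{test} is a state-dependent random recommendation that the receiver is willing to obey. Its \emph{influence bundle} $q\in[0,1]^d$ lists the ex ante probabilities of actions $1,\dots,d$. Obedience constraints are linear, so the set $Q$ of implementable bundles is a polytope containing $0$. We assume that $Q$ has nonempty interior.\footnote{This holds if action $0$ is uniquely optimal at the prior and every action is optimal at some belief, since $Q$ then contains a small multiple of each coordinate vector.}

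\paragraph{Senders.} Sender $i$ privately observes $\theta_i\in\R^d$, his payoffs from actions $1,\dots,d$ relative to action $0$. His utility is $\theta_i\cdot q$ less his payment. Types are independent of one another and of the state, and $\theta_i$ has distribution $F_i$ with support $\Theta_i$.

\paragraph{Intermediary.} The intermediary maximizes expected payments plus $b\cdot q$, for a given $b\in\R^d$. Revenue maximization is the case $b=0$.

\paragraph{Timing.} The intermediary commits to a mechanism. Each sender then reports a type or stays out. The mechanism selects one test and collects payments from the participants, and the receiver acts on the test's recommendation. The test may depend in any way on who stays out, so every coercive threat is permitted.

\paragraph{Alternative Interpretation.} Except in Section \ref{sec:veto}, we use only that $Q$ is a polytope with nonempty interior. The results therefore cover collective choice with quasilinear utility in general. A simplex represents a choice among $d+1$ alternatives, and a cube represents $d$ public projects with costs $-b$.

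\begin{assumption}[Uncertain Stakes]\label{a:stakes}
There are $\eta\in(0,1]$ and stakes $s_i>0$ such that $|\theta_i|\le s_i$, and each sender satisfies at least one of the following:
\begin{enumerate}
\item[(a)] $\E(e\cdot\theta_i)_+\ge\eta s_i$ for every unit vector $e$;
\item[(b)] $\Pr(\theta_i=0)\ge\eta$, and $\E|e\cdot\theta_i|\ge\eta s_i$ for every unit vector $e$.
\end{enumerate}
Moreover, $|b|\le\sigma/\eta$, where $\sigma\equiv(\sum_i s_i^2)^{1/2}$.
\end{assumption}

Under (a), a sender may be on either side of any issue. Under (b), he may not care. A bounded distribution whose support spans $\R^d$ satisfies one of these, for some $\eta$, if $0$ is an atom or is interior to the convex hull of the support. The senders of Boleslavsky and Kolb, with types $(1-t,t)$, are covered once each is indifferent with positive probability.

We maintain Assumption \ref{a:stakes} until Section \ref{sec:assump}. Write $s\equiv\max_i s_i$, so that $\sigma=s\sqrt n$ when stakes are equal. The letters $c$ and $K$ denote positive constants that depend only on $Q$ and $\eta$ and may change from line to line.

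\section{Preliminaries}

\paragraph{Intermediary's Problem.} By the revelation principle, we may assume that all senders participate and report truthfully. Since $Q$ is convex, a measurable rule $q:\prod_i\Theta_i\to Q$ already allows for randomization. Let
\[
x_i(\theta_i)\equiv\E_{\theta_{-i}}\,q(\theta_i,\theta_{-i}).
\]
Interim rules $(x_i)$ that arise in this way are \emph{feasible}. Let $p_i$ be sender $i$'s interim payment, and let $y_i\in Q$ be the expected bundle if he stays out. The intermediary maximizes $b\cdot\E q+\sum_i\E p_i$ subject to, for all $i$ and $\theta,\theta'\in\Theta_i$,
\begin{align}
\theta\cdot x_i(\theta)-p_i(\theta)&\ge\theta\cdot x_i(\theta')-p_i(\theta'),\tag{IC}\\
\theta\cdot x_i(\theta)-p_i(\theta)&\ge\theta\cdot y_i.\tag{IR}
\end{align}
Let $\Pi$ denote the supremum of her payoff.

\paragraph{The Value of Persuasion.} Let $h(z)\equiv\max_{q\in Q}z\cdot q$, and let $T(z)$ be a maximizing vertex, with ties broken in a fixed order. Thus $T(z)$ is the optimal test of a lone sender of type $z$, and $T=\nabla h$ almost everywhere. For a covariance matrix $A$, let $Z_A\sim\mathcal N(0,A)$ and
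\[
H_A(z)\equiv\E h(z+Z_A).
\]
Fix $q^\circ$ and $r>0$ with $q^\circ+[-r,r]^d\subset Q$. Then
\begin{equation}\label{eq:h}
q^\circ\cdot z+r|z|\le h(z)\le K|z|.
\end{equation}

\paragraph{Feasible Interim Rules.} Feasible rules have a common mean $\bar q$. If their total covariance $\sum_i\Cov(x_i)$ has rank $k\ge1$, factor it as $MM^\top$ with $M\in\R^{d\times k}$. Up to null sets,
\begin{equation}\label{eq:scores}
x_i=\bar q+Mv_i,\qquad \E v_i=0,\qquad \sum_i\Cov(v_i)=I,
\end{equation}
for some \emph{scores} $v_i:\Theta_i\to\R^k$. If every score is small, then $\sum_i v_i$ resembles a standard normal vector $N$ in $\R^k$. This suggests the following definition.

\begin{definition}[Gaussian Feasibility]
The set $\G$ consists of the pairs $(\bar q,M)$ such that
\[
m\cdot\bar q+\tr(D^\top M)\le\E h(m+DN)\qquad\text{for all }m\in\R^d,\ D\in\R^{d\times k}.
\]
\end{definition}

These inequalities involve neither $n$ nor the type distributions, and they depend on $M$ only through $MM^\top$. For $Q=[0,1]$, they say that $(\sum_i\operatorname{Var}x_i)^{1/2}$ is at most the standard normal density at its $\bar q$-quantile.

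\begin{theorem}[Gaussian Border Theorem]\label{thm:border}
There is $K$, depending only on $Q$, with the following property. Let types be independent and otherwise arbitrary. Let $(x_i)$ have the form \eqref{eq:scores} with $|v_i|\le\delta$ for all $i$, and let $\min\{1,K\delta\}\le\varepsilon\le1$.
\begin{enumerate}
\item[(i)] If $(x_i)$ is feasible, then $\big((1-\varepsilon)\bar q+\varepsilon q^\circ,\,(1-\varepsilon)M\big)\in\G$.
\item[(ii)] If $(\bar q,M)\in\G$, then the rules $(1-\varepsilon)x_i+\varepsilon q^\circ$ are feasible.
\end{enumerate}
\end{theorem}

The form of the error in (ii) matters. An arbitrarily small perturbation of a multidimensional allocation can destroy incentive compatibility, whereas a contraction toward a constant preserves it.

\section{Screening}

Theorem \ref{thm:border} says that the scarce resource in this market is covariance. We therefore attach a price to covariance, screen each sender separately, and then find the price that clears the market.

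\subsection{Screening One Sender}

A \emph{menu} for sender $i$ is a triple $(x,p,y)$, with $x\in L^2(F_i;\R^d)$, $p$ integrable, and $y\in\R^d$, that satisfies (IC) and (IR) on a set of full measure. Neither $x$ nor $y$ need lie in $Q$. The menu is \emph{bounded} if $x$ is bounded.\footnote{A bounded menu extends to all of $\Theta_i$. Let each remaining type choose, measurably, a best item from the closure of the set of items $(x(\theta),p(\theta))$. A best item exists because (IC) bounds prices from below, and the constraints persist by continuity. We always use this extension.} A \emph{virtual type} is a function $\phi\in L^2(F_i;\R^d)$ such that
\begin{equation}\label{eq:virtual}
\E\phi=0\quad\text{and}\quad \E p\le\E[\phi\cdot x]\ \text{ for every bounded menu }(x,p,y).
\end{equation}
The set $\Phi_i$ of virtual types is closed and convex.

Given a symmetric positive definite matrix $B$, consider
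\begin{equation}
\max_{\text{menus }(x,p,y)}\ \E\Big[p-\tfrac12\,x\cdot B^{-1}x\Big].\tag{RC}
\end{equation}
This is the problem of Rochet and Chon\'e (1998) with quadratic cost, except that the monopolist also chooses the outside option.

\begin{lemma}[One Sender]\label{lem:one}
Problem (RC) has a bounded solution $(x_i^B,p_i^B,y_i^B)$, with nonnegative prices, for which $\phi_i^B\equiv B^{-1}x_i^B$ satisfies:
\begin{enumerate}
\item[(i)] $\phi_i^B\in\Phi_i$ and $\E p_i^B=\E[\phi_i^B\cdot B\phi_i^B]$;
\item[(ii)] $\phi_i^B$ is the unique minimizer of $\E[\phi\cdot B\phi]$ over $\Phi_i$;
\item[(iii)] $|\phi_i^B|$ and $|B^{-1}y_i^B|$ are at most $Ls_i$, where $L$ depends only on $\eta$ and on an upper bound for the ratio of the extreme eigenvalues of $B$.
\end{enumerate}
Moreover, every $\phi\in\Phi_i$ has $\Cov(\phi)\succeq\frac14\eta^2s_i^2I$.
\end{lemma}

We call $\phi_i^B(\theta_i)$ the \emph{ballot} of type $\theta_i$, and $B^{-1}y_i^B$ the \emph{default ballot}. By (ii), multiplying $B$ by a positive scalar does not change $\phi_i^B$.

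\subsection{Clearing the Market}

Suppose that the intermediary runs the test $T(b+\sum_i\phi_i^B)$. The sum of the ballots is approximately normal, with mean zero and some covariance $A$. A ballot $\phi$ then moves the expected bundle by approximately $\nabla^2H_A(b)\phi$, while the menu promises to move it by $B\phi$. The market clears when the two agree.

\begin{definition}[Market Clearing]
A positive definite matrix $B$ \textbf{clears the market} if
\[
B=\nabla^2H_A(b),\qquad\text{where}\quad A=\sum_i\Cov(\phi_i^B).
\]
\end{definition}

This is the first-order condition of the program
\begin{equation}\label{eq:V}
V\equiv\min\Big\{H_A(b)\ :\ A=\sum_i\Cov(\phi_i),\ \phi_i\in\Phi_i\Big\}.
\end{equation}

\begin{lemma}[Existence]\label{lem:clear}
Program \eqref{eq:V} is convex in $(\phi_i)$, and a market-clearing matrix exists. For every such matrix $B$, the ballots $(\phi_i^B)$ solve \eqref{eq:V}, and the eigenvalues of $A/\sigma^2$ and $\sigma B$ lie in $[c,K]$. With $\bar q\equiv\E T(b+Z_A)$,
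\[
V=b\cdot\bar q+\sum_i\E p_i^B,\qquad c\sigma\le\sum_i\E p_i^B\le K\sigma.
\]
\end{lemma}

\subsection{The Ballot Market}

We can now state the main result.

\begin{theorem}[Optimal Sale of Influence]\label{thm:main}
For every $n$,
\[
|\Pi-V|\le Ks.
\]
Moreover, let $B$ clear the market. For some probability $\varepsilon\le Ks/\sigma$, a mechanism of the following form satisfies (IC) and (IR) exactly and earns at least $V-Ks$.
\begin{enumerate}
\item[(i)] Sender $i$ may buy any ballot $\phi_i^B(\theta)$, $\theta\in\Theta_i$, at the posted price $(1-\varepsilon)p_i^B(\theta)$. If he stays out, he is assigned his default ballot.
\item[(ii)] With probability $1-\varepsilon$, the intermediary runs the test
\[
T\big(b+\text{sum of the ballots}+\zeta\big),
\]
where $\zeta$ is independent noise with $\E|\zeta|\le Ks$.
\item[(iii)] With probability $\varepsilon$, she runs a corrective test that depends on the ballots.
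\end{enumerate}
\end{theorem}

The noise is of the order of one ballot. With equal stakes, both the probability of the correction and the fraction of revenue lost are $O(n^{-1/2})$.

Two features deserve comment. First, the receiver's decision problem, the intermediary's own preferences, and the other senders' distributions affect the menu $(x_i^B,p_i^B,y_i^B)$ only through $B$. Second, although the intermediary can threaten a non-participant with any test, severe threats add nothing beyond the error term. A sender who is threatened can pretend to care little, so a default ballot is all the coercion that she needs.

\subsection{Which Test Is Run?}

The next result shows that the ballot market describes every good mechanism, including any that is exactly optimal. Fix a market-clearing $B$ and write $Y\equiv b+\sum_i\phi_i^B(\theta_i)$.

\begin{theorem}[All Good Mechanisms Are Elections]\label{thm:rigid}
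Suppose that a mechanism satisfies (IC) and (IR) and earns at least $\Pi-\Delta$. Let $\lambda\equiv\sqrt{(\Delta+s)/\sigma}$. Then
\[
\E|q-T(Y)|\le K\lambda\qquad\text{and}\qquad\sum_i\E|x_i-\E x_i-x_i^B|^2\le K\lambda.
\]
Moreover, $\Pr(T(Y)=w)\ge c-Ks/\sigma$ for every vertex $w$ of $Q$.
\end{theorem}

Consider many identically distributed senders whose mean type has a unique favorite test, and let $b=0$. Efficiency calls for that test with probability approaching one. The intermediary instead gives every vertex of $Q$ a probability bounded away from zero. This includes the test that the mean type likes least. It also includes $q=0$, where she keeps the money and persuades the receiver of nothing. By contrast, bundles away from the vertices, such as the equalizing tests of Boleslavsky and Kolb, are used with vanishing probability.

\subsection{A Solved Example}

Under symmetry the ballots have a closed form. Call $Q$ \emph{isotropic} if $\nabla^2H_I(0)$ is a multiple of the identity. Regular simplices, cubes, and regular polygons are isotropic, because this matrix commutes with their symmetries.

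\begin{proposition}[Symmetric Types]\label{prop:radial}
Let $Q$ be isotropic and $b=0$. Suppose that types are identically distributed and rotationally symmetric, that $|\theta_i|$ has distribution $G$ with continuous positive density $g$ on $(0,s]$, and that $\psi(t)\equiv t-\frac{1-G(t)}{g(t)}$ is increasing. Then a multiple of the identity clears the market, and
\[
\phi_i^B(\theta)=\psi(|\theta|)_+\frac{\theta}{|\theta|},\qquad
V=\Big(\frac nd\,\E\,\psi(|\theta|)_+^2\Big)^{1/2}H_I(0).
\]
\end{proposition}

For three symmetric alternatives, let $Q$ be an equilateral triangle and let types be uniform on the unit disk. Then $\psi(t)=(3t^2-1)/(2t)$, so one third of the senders abstain, and $\E\psi_+^2=\frac14\ln3$. Efficient surplus is asymptotically $\frac12\sqrt n\,H_I(0)$, of which the intermediary collects a fraction $\sqrt{(\ln3)/2}\approx0.74$.

\section{Extensions}

\subsection{Dominant Strategies}

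Let $\Pi^{DS}$ be the supremum of the intermediary's payoff when truthful reporting must be optimal against every profile of other reports. Randomization and threats are still allowed, and participation is still interim.

\begin{theorem}[Cost of Dominant Strategies]\label{thm:ds}
Let $b=0$. Suppose that all types have the same bounded density, which is positive on a bounded open convex set containing $0$ and is zero elsewhere. If $Q$ is not a parallelotope, then
\[
\limsup_{n\to\infty}\ \Pi^{DS}/\Pi<1.
\]
\end{theorem}

A parallelotope is an affine image of a cube, and so represents separate binary issues. The theorem covers every unconstrained choice among three or more alternatives, as well as the pentagons of Boleslavsky and Kolb.

To see the idea, suppose that a sender learns that the race has come down to two adjacent vertices. He then cares only about his payoff difference between them, and his ballot must be monotone in that difference. Imposing this along linearly dependent edges forces ballots to be affine in those directions, in the spirit of Roberts (1979). But affine ballots are not optimal. As in the exclusion argument of Armstrong (1996), a small entry fee raises more from the many who stay than it loses from the few who leave.

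\subsection{Consent}\label{sec:veto}

In the baseline model of Boleslavsky and Kolb, no information is produced unless the sender participates. With many senders this gives each a veto, so that $y_i=0$.

\begin{proposition}[Consent]\label{prop:veto}
Suppose that every sender has $s_i=1$ and satisfies Assumption \ref{a:stakes}(a). If $y_i=0$ for all $i$, then revenue is at most $Ke^{-cn}$.
\end{proposition}

The ability to proceed without a sender therefore raises revenue from exponentially small to order $\sqrt n$.

\section{Model Assumptions}\label{sec:assump}

\subsection{Type Distributions}

Some uncertainty about a sender's direction is needed for revenue to be of order $\sqrt n$. If $e\cdot\theta_i\ge a>0$ surely for all $i$ and some unit vector $e$, the intermediary can charge everyone $ra$ for the test $q^\circ+re$, with $q^\circ$ as the threat. For identically distributed types, however, the formula for the leading term needs no such assumption.

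\begin{proposition}[Arbitrary Distributions]\label{prop:general}
Let $b=0$, and let all types have the same distribution, assumed only to have a finite mean. Let $\Phi$ be its set of virtual types. Then, with $\inf\emptyset=\infty$,
\[
\lim_{n\to\infty}\frac{\Pi}{\sqrt n}=\inf_{\phi\in\Phi}H_{\Cov(\phi)}(0).
\]
\end{proposition}

\subsection{Small Senders}

Theorem \ref{thm:main} holds for every $n$, but it is informative only when $s/\sigma$ is small. Its constant depends on $Q$, and hence on the number of actions, and we have not tried to optimize it. The theorem also leaves (RC) to be solved. This is a quadratic program when types are finite, but it need not have a closed-form solution.

\section{Conclusion}

When many small parties care about one decision, the constraints that tie their allocations together reduce to a constraint on covariance. Pricing that constraint separates the designer's problem into single-agent problems, and the solution is an election in which ballots are for sale. For markets in influence, the implication is that the intermediary profits from keeping the outcome in doubt, even when her clients largely agree.

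\section{Appendix}

\subsection{Two Auxiliary Lemmas}

The first lemma is a form of the classical Fourier smoothing argument (see Bhattacharya and Ranga Rao, 1976). Let $\gamma$ be the standard normal density on $\R^k$, $k\le d$, and let $\delta_0\equiv1/(100\sqrt d)$.

\begin{lemma}[Smoothing]\label{lem:smooth}
There is an integrable mean-zero random vector $\xi$, whose law depends only on $k$, with the following property. Let $\delta\le\delta_0$. Let $v_j$ be finitely many independent mean-zero vectors, independent of $\xi$, with $|v_j|\le\delta$ and $\|\sum_j\Cov(v_j)-I\|\le\delta^2$ in operator norm. Then $\sum_jv_j+\delta\xi$ has a smooth density $\varrho$, and
\[
|\partial^\alpha(\varrho-\gamma)(z)|\le K\delta(1+|z|)^{-k-2}\qquad\text{for }|\alpha|\le2,
\]
where $K$ depends only on $k$.
\end{lemma}

\begin{proof}
Take a nonzero, real, even, smooth function $w$ supported in $\{|t|\le1/200\}$, and let $\chi=(w*w)/\int w^2$. Its inverse Fourier transform is an even, nonnegative Schwartz function with integral one. Let $\xi$ have this density. Its characteristic function $\chi$ vanishes for $|t|>1/100$.

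Fix a real $t$ with $\delta|t|\le1/100$, and let $\tau\in\mathbb C^k$ lie in the unit polydisc around $t$. Then $\delta|\tau|\le1/50$. Put $m_j=\E|\tau\cdot v_j|^2$, so that $m_j\le\delta^2|\tau|^2$ and $\sum_jm_j\le2|\tau|^2$. Taylor's theorem gives
\[
\Big|\E e^{\mathrm i\tau\cdot v_j}-1+\tfrac12\E(\tau\cdot v_j)^2\Big|\le\tfrac12\delta|\tau|m_j.
\]
Using $|\log(1+u)-u|\le|u|^2$ for $|u|\le\frac12$, we obtain
\[
P(\tau)\equiv\prod_j\E e^{\mathrm i\tau\cdot v_j}=e^{-\tau\cdot\tau/2+R},\qquad
|R|\le2\delta|\tau|^3+\tfrac12\delta^2|\tau|^2\le\tfrac1{20}|\tau|^2.
\]
Since $|e^{-\tau\cdot\tau/2}|\le e^{k-|\tau|^2/2}$ and $|e^R-1|\le|R|e^{|R|}$, it follows that
\[
|P(\tau)-e^{-\tau\cdot\tau/2}|\le K\delta e^{-|t|^2/4}.
\]
The function $P$ is entire, so Cauchy's estimates give the same bound for the derivatives of this difference at $t$, up to order $k+2$.

The Fourier transform of $\varrho-\gamma$ is
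\[
\chi(\delta t)\big(P(t)-e^{-|t|^2/2}\big)+\big(\chi(\delta t)-1\big)e^{-|t|^2/2}.
\]
We have $|\chi(\delta t)-1|\le K\delta|t|$, and the derivatives of $\chi(\delta t)$ are $O(\delta)$. Hence the transform and its derivatives up to order $k+2$ are bounded by $K\delta e^{-|t|^2/4}$ on all of $\R^k$. Fourier inversion gives the claim.
\end{proof}

The second lemma shows that small interim errors can be removed exactly.

\begin{lemma}[Correction]\label{lem:correct}
Let $X_1,\dots,X_n$ be independent, and let $r_i$ be real measurable functions with $\E r_i(X_i)=0$, $\sup|r_i|\le\frac14$, and $\sum_i\E r_i(X_i)^2\le\frac1{16}$. There is a function $R$, with $|R|\le1$ everywhere, such that $\E R(a,X_{-i})=r_i(a)$ for every $i$ and every $a$ in the domain of $r_i$.
\end{lemma}

\begin{proof}
Set $R_0=0$ and
\[
R_j=R_{j-1}+\frac{\mathbf 1\{|R_{j-1}|\le\frac12\}}{\pi_j}\,r_j(X_j),\qquad \pi_j=\Pr\big(|R_{j-1}|\le\tfrac12\big).
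\]
Then $\pi_1=1$. If $\pi_1,\dots,\pi_j\ge\frac12$, then $\E R_j^2=\sum_{l\le j}\E r_l^2/\pi_l\le\frac18$, and Chebyshev's inequality gives $\pi_{j+1}\ge\frac12$. Thus every step has size at most $\frac12$. Steps are taken only from $[-\frac12,\frac12]$, so $|R_n|\le1$ at every profile. Now fix $X_i=a$. Step $i$ has mean $r_i(a)$. Every other step $j$ has mean zero, because $X_j$ is independent of $R_{j-1}$. Take $R=R_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:border}}

Let $S=\sum_iv_i$. We first show that, for all $m$ and $D$,
\begin{equation}\label{eq:clt}
\E h(m+DS)\le\E h(m+DN)+K\delta\|D\|.
\end{equation}
Note that $|h(m+Dz)-h(m)|\le K\|D\||z|$. If $\delta>\delta_0$, this and $\E|S|,\E|N|\le\sqrt k$ give \eqref{eq:clt}. If $\delta\le\delta_0$, replace $S$ by $S+\delta\xi$, which raises the left side by Jensen's inequality, and apply Lemma \ref{lem:smooth}.

Both parts of the theorem are immediate when $\varepsilon=1$. Taking $K\ge1/\delta_0$, we may therefore assume $\delta\le\delta_0$.

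\medskip\noindent\emph{Part (i).} If $q$ delivers $(x_i)$, then $\E q=\bar q$ and $\E[qS^\top]=\sum_i\E[x_iv_i^\top]=M$. By \eqref{eq:clt},
\[
m\cdot\bar q+\tr(D^\top M)=\E[(m+DS)\cdot q]\le\E h(m+DN)+K\delta\|D\|.
\]
By the symmetry of $N$, $\E|m+DN|\ge\E|DN|$. Hence \eqref{eq:h} gives
\[
m\cdot q^\circ\le\E h(m+DN)-c\|D\|.
\]
Average the two inequalities with weights $1-\varepsilon$ and $\varepsilon$. The claim follows once $c\varepsilon\ge K\delta$.

\medskip\noindent\emph{Part (ii).} The measurable maps $f:\R^k\to Q$ form a convex, weakly compact subset of $L^2(\gamma)$. Hence the pairs $(\E f(N),\E[f(N)N^\top])$ form a compact convex set. Its support function is $\E h(m+DN)$, attained at $f(z)=T(m+Dz)$, so this set is $\G$. Choose any $f$ that generates $(\bar q,M)$.

Consider the randomized rule $f(S+\delta\xi)$. By Lemma \ref{lem:smooth}, its mean $\hat q$ satisfies $|\hat q-\bar q|\le K\delta$. Since $\|\Cov(v_i)\|\le\delta^2$, the lemma also applies to the density $\varrho_i$ of $S-v_i+\delta\xi$. If sender $i$ submits the score $v$, the expected bundle is
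\[
g_i(v)=\int f(z)\varrho_i(z-v)\,dz.
\]
The second derivatives of $g_i$ are bounded by $K$, and its Jacobian at $0$ is
\[
-\int f(z)\nabla\varrho_i(z)^\top dz=\int f(z)z^\top\gamma(z)\,dz+O(\delta)=M+O(\delta).
\]
Thus $|g_i(v)-g_i(0)-Mv|\le K\delta|v|$ whenever $|v|\le\delta$. On this ball define the error $e_i(v)=g_i(v)-\hat q-Mv$. Since $\E g_i(v_i)=\hat q$ and $\E v_i=0$,
\[
\E e_i(v_i)=0,\qquad|e_i(v)|\le K\delta\big(|v|+\E|v_i|\big).
\]
Because $\sum_i\E|v_i|^2=k$, we obtain $\sup|e_i|\le K\delta$ and $\sum_i\E|e_i(v_i)|^2\le K\delta^2$.

Apply Lemma \ref{lem:correct} to each coordinate of $-e_i$, divided by a large constant times $\delta$. Undo the scaling and add $\bar q-\hat q$. The result is a vector function $R$ of the scores, with $|R|\le K\delta$, whose expectation when $i$ submits $v$ is $\bar q-\hat q-e_i(v)$. Now use the rule
\begin{equation}\label{eq:rule}
\begin{cases}
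f(S+\delta\xi)&\text{with probability }1-\varepsilon,\\[2pt]
q^\circ+\frac{1-\varepsilon}{\varepsilon}R&\text{with probability }\varepsilon.
\end{cases}
\end{equation}
The second bundle lies in $Q$ once $r\varepsilon\ge K\delta$. A sender who submits any $v$ with $|v|\le\delta$, whether or not it is the score of some type, obtains in expectation exactly
\begin{equation}\label{eq:exact}
(1-\varepsilon)(\bar q+Mv)+\varepsilon q^\circ.
\end{equation}
This proves (ii).\qed

\subsection{Proof of Lemma \ref{lem:one}}

Drop the subscript $i$ and write $C=B^{-1}$. Dividing $\theta$, $x$, and $y$ by $s_i$, and $p$ by $s_i^2$, reduces the problem to the case $s_i=1$. Multiplying $B$ and a menu by $t>0$ multiplies the objective by $t$, and leaves $Cx$ and $Cy$ unchanged. We may therefore assume that the eigenvalues of $C$ lie in $[1,\kappa]$.

\medskip\noindent\emph{Step 1. Any menu can be changed, keeping $x$ and weakly raising prices, so that}
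\begin{equation}\label{eq:normal}
0\le p\le|x|+|y|,\qquad|y|\le\E|x|/\eta.
\end{equation}
The upper bound on $p$ always follows from (IR). Under Assumption \ref{a:stakes}(b), the constraints of type $0$ give $p(0)\le0$ and $p\ge p(0)$. Replace $p$ by $p-p(0)$ and $y$ by $x(0)$. The new (IR) follows from (IC), and $\eta|x(0)|\le\E|x|$.

Under (a), let $\Theta'$ be a full-measure set on which the constraints hold. Then $0$ is interior to its convex hull. The convex function
\[
u(z)=\max\Big\{z\cdot y,\ \sup_{\theta\in\Theta'}\big(z\cdot x(\theta)-p(\theta)\big)\Big\}
\]
equals indirect utility on $\Theta'$, so it is finite on that hull. Replace $y$ by a subgradient of $u$ at $0$, and $p$ by $p+u(0)$. We have $u(0)\ge0$ and $u(0)\ge-p$, and the subgradient inequality is the new (IR). With the new $y$ and $p$, we have $\theta\cdot y\le\theta\cdot x\le|x|$. Hence $\eta|y|\le\E(\theta\cdot y)_+\le\E|x|$.

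\medskip\noindent\emph{Step 2. A solution exists.} Under \eqref{eq:normal}, the objective is at most $(2/\eta)\|x\|_2-\frac12\|x\|_2^2$, and the zero menu earns zero. Hence some maximizing sequence is bounded in $L^2\times L^2\times\R^d$. In this space the menus form a convex cone, which is closed because convergent sequences have almost surely convergent subsequences. The objective is concave and continuous. By weak compactness there is a maximizer $(x,p,y)$, which we take to satisfy \eqref{eq:normal}. Let $\phi=Cx$.

\medskip\noindent\emph{Step 3. We prove (i).} Rescaling the optimal menu cannot help, so $\E p=\E[\phi\cdot x]$. Adding a small multiple of another menu $(x',p',y')$ cannot help, so $\E p'\le\E[\phi\cdot x']$. Applying this to the constant menus $(z,0,z)$, $z\in\R^d$, gives $\E\phi=0$.

\medskip\noindent\emph{Step 4. We prove (iii).} By Step 3, $\|x\|_2^2\le\E p\le(2/\eta)\|x\|_2$, so $|y|\le2/\eta^2$. We use the standard device of deleting unprofitable items. Call an item \emph{good} if its profit $p-\frac12x\cdot Cx$ is at least that of the item $(y,0)$. By \eqref{eq:normal}, a good item satisfies
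\[
\tfrac12|x|^2\le|x|+|y|+\tfrac\kappa2|y|^2,
\]
which bounds $|x|$ in terms of $\eta$ and $\kappa$. The closure of the good items, together with $(y,0)$, is compact, and all its members earn at least the profit of $(y,0)$. Let every type whose item is not good choose a best member of this set. The result is a menu, and profit rises strictly on each reassigned type. By optimality, almost every item is good. This proves (iii) and shows that the menu is bounded.

\medskip\noindent\emph{Step 5. We prove the remaining claims.} If $\phi'\in\Phi$, then \eqref{eq:virtual} and (i) give $\E[\phi'\cdot B\phi]\ge\E p=\E[\phi\cdot B\phi]$. Therefore
\[
\E[\phi'\cdot B\phi']\ge\E[\phi\cdot B\phi]+\E[(\phi'-\phi)\cdot B(\phi'-\phi)],
\]
which is (ii). Finally, for a unit vector $e$, apply \eqref{eq:virtual} to the menu $\big((e\cdot\theta)e,\ \frac12(e\cdot\theta)^2,\ 0\big)$. By the Cauchy--Schwarz inequality, $\E(e\cdot\phi')^2\ge\frac14\E(e\cdot\theta)^2\ge\frac14\eta^2$.\qed

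\subsection{Proof of Lemma \ref{lem:clear}}

For positive definite $A$, the function $H_A(b)$ is smooth in $(A,b)$. Write $\mathcal B(A)=\nabla^2H_A(b)$. Differentiating the normal density gives, for symmetric $D$,
\begin{equation}\label{eq:gauss}
\E[T(b+Z_A)Z_A^\top]=\mathcal B(A)A,\qquad
\frac{d}{dt}H_{A+tD}(b)\Big|_{t=0}=\tfrac12\tr(\mathcal B(A)D).
\end{equation}
The matrix $\mathcal B(A)$ is positive definite. Indeed, $e\cdot\mathcal B(A)e$ is the integral of a positive density against the nonnegative measure $\partial_e^2h$. If it were zero for some $e\ne0$, then $h$ would be affine along $e$, so $h(e)+h(-e)=0$, contradicting \eqref{eq:h}.

Let $\ell(\phi)$ be the objective of \eqref{eq:V}, defined for all profiles of mean-zero, square-integrable functions. Let $W_i$ be independent isonormal processes on $L^2(F_i)$, that is, linear isometries into centered, jointly normal random variables. Applying them coordinatewise,
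\[
\ell(\phi)=\E h\Big(b+\sum_iW_i(\phi_i)\Big).
\]
Thus $\ell$ is convex and continuous. By \eqref{eq:h},
\begin{equation}\label{eq:coercive}
c\sqrt{\tr A}-K|b|\le\ell(\phi)\le K\sqrt{\tr A}+K|b|.
\end{equation}
Each $\Phi_i$ is nonempty by Lemma \ref{lem:one}, so a minimizer exists by weak compactness.

By Lemma \ref{lem:one}, $A\succeq\frac14\eta^2\sigma^2I$ throughout $\prod_i\Phi_i$. By \eqref{eq:gauss}, the derivative of $\ell$ at $\phi$ in the direction $\phi'-\phi$ is
\[
\sum_i\E[(\phi_i'-\phi_i)\cdot\mathcal B(A)\phi_i].
\]
Hence $\phi$ minimizes $\ell$ if and only if, with $B=\mathcal B(A)$ held fixed, each $\phi_i$ minimizes $\E[\phi_i\cdot B\phi_i]$ over $\Phi_i$. By Lemma \ref{lem:one}(ii), this means $\phi_i=\phi_i^B$. So a market-clearing matrix exists, and every such matrix yields a minimizer.

Comparing a minimizer with $(\phi_i^I)$, and using Lemma \ref{lem:one}(iii) and \eqref{eq:coercive}, gives $\tr A\le K\sigma^2$. Thus $(A/\sigma^2,b/\sigma)$ lies in a fixed compact set on which the first component is positive definite. By homogeneity, $\sigma B=\nabla^2H_{A/\sigma^2}(b/\sigma)$, so its eigenvalues lie in $[c,K]$. Finally, $h(z)=z\cdot T(z)$ and \eqref{eq:gauss} give $V=b\cdot\bar q+\tr(BA)$, and $\tr(BA)=\sum_i\E p_i^B$ by Lemma \ref{lem:one}(i).\qed

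\subsection{Proof of Theorem \ref{thm:main}}

Let $B$ clear the market and put $v_i=A^{-1/2}\phi_i^B$. These scores have mean zero and total covariance $I$. By Lemmas \ref{lem:one} and \ref{lem:clear}, they and the default scores $A^{-1/2}B^{-1}y_i^B$ are bounded by $\delta=Ks/\sigma$.

\medskip\noindent\emph{Upper bound.} Any mechanism satisfying (IC) and (IR) gives each sender a bounded menu. By \eqref{eq:virtual}, $\E p_i\le\E[\phi_i^B\cdot x_i]=\E[\phi_i^B\cdot q]$. With $Y=b+\sum_i\phi_i^B$,
\begin{equation}\label{eq:upper}
b\cdot\E q+\sum_i\E p_i\ \le\ \E[Y\cdot q]\ \le\ \E h(Y)\ \le\ V+Ks.
\end{equation}
The last inequality is \eqref{eq:clt} with $m=b$ and $D=A^{1/2}$.

\medskip\noindent\emph{Lower bound.} Let $f(z)=T(b+A^{1/2}z)$. By \eqref{eq:gauss}, it generates the pair $(\bar q,M)$ with $M=BA^{1/2}$. Use the rule \eqref{eq:rule} with $\varepsilon=\min\{1,K\delta\}$; if $\varepsilon=1$, the rule is the constant $q^\circ$. This has the form stated in the theorem, with $\zeta=\delta A^{1/2}\xi$. By \eqref{eq:exact}, buying the ballot of type $\theta$ and staying out yield, respectively,
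\[
(1-\varepsilon)\big(\bar q+x_i^B(\theta)\big)+\varepsilon q^\circ
\qquad\text{and}\qquad
(1-\varepsilon)\big(\bar q+y_i^B\big)+\varepsilon q^\circ.
\]
Sender $i$ thus faces the menu $(x_i^B,p_i^B,y_i^B)$, scaled by $1-\varepsilon$ and shifted by a constant bundle. Hence (IC) and (IR) hold. By Lemma \ref{lem:clear}, the intermediary earns
\[
(1-\varepsilon)V+\varepsilon\,b\cdot q^\circ\ge V-K\varepsilon\sigma\ge V-Ks.
\]
Together with \eqref{eq:upper}, this proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:rigid}}

By \eqref{eq:upper} and $\Pi\ge V-Ks$,
\[
\E[h(Y)-Y\cdot q]\le\Delta+Ks.
\]
Let $E_t$ be the event that $|Y\cdot(w-w')|\le t$ for two distinct vertices $w,w'$. Each $Y\cdot(w-w')$ is a constant plus independent terms bounded by $Ks$, with total variance at least $c\sigma^2$. By the Berry--Esseen theorem, its distribution function is uniformly within $Ks/\sigma$ of the normal one with the same mean and variance. Thus $\Pr(E_t)\le K(t+s)/\sigma$. Outside $E_t$, writing $q$ as a mixture of vertices shows that $|q-T(Y)|\le K(h(Y)-Y\cdot q)/t$. Therefore
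\[
\E|q-T(Y)|\le K\frac{t+s}{\sigma}+K\frac{\Delta+s}{t}.
\]
Taking $t=\sqrt{(\Delta+s)\sigma}\ge s$ gives the first bound.

The first bound also applies to the rule $q^*$ of the ballot market. Since $Q$ is bounded, $\E|q-q^*|^2\le K\lambda$. The centered conditional expectations of $q-q^*$ given each $\theta_i$ are its projections onto mutually orthogonal subspaces. By Bessel's inequality,
\[
\sum_i\E|x_i-\E x_i-(1-\varepsilon)x_i^B|^2\le K\lambda.
\]
Since $\sum_i\E|x_i^B|^2=\tr(BAB)\le K$ and $\varepsilon^2\le K\lambda$, the second bound follows.

For the last claim we may assume $\delta\le\delta_0$, since otherwise it is trivial for large $K$. Choose a ball on which $T=w$. By Lemma \ref{lem:smooth} and the bounds on $A$ and $b$, the vector $(Y+\zeta)/\sigma$ lies in the concentric ball of half the radius with probability at least $c-Ks/\sigma$. By Markov's inequality, $|\zeta|/\sigma$ exceeds half the radius with probability at most $Ks/\sigma$. Since $T(Y)=T(Y/\sigma)$, the claim follows.\qed

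\subsection{Proof of Proposition \ref{prop:radial}}

Write $\omega=\theta/|\theta|$ and $\phi=\psi(|\theta|)_+\omega$, so that $\E\phi=0$. Take a bounded menu satisfying \eqref{eq:normal}. Net utility $\theta\cdot(x-y)-p$ is convex and vanishes at $0$. Along each ray its derivative is $\omega\cdot(x-y)\ge0$ almost everywhere. Integrating by parts along rays, as in Armstrong (1996),
\[
\E p=\E[\psi(|\theta|)\,\omega\cdot(x-y)]\le\E[\phi\cdot(x-y)]=\E[\phi\cdot x].
\]
For $B=I$, the objective of (RC) is therefore at most $\frac12\E|\phi|^2-\frac12\E|x-\phi|^2$. The menu with $y=0$ and convex indirect utility $\int_0^{|\theta|}\psi_+$ has $x=\phi$ and attains $\frac12\E|\phi|^2$. Hence $\phi_i^B=\phi$ whenever $B$ is a multiple of the identity. By symmetry, $A=\frac nd\E[\psi_+^2]\,I$. By isotropy, $\nabla^2H_A(0)$ is a multiple of the identity, and so it clears the market. Finally, $V=H_A(0)$.\qed

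\subsection{Proof of Theorem \ref{thm:ds}}

Let $O$ be the set on which the density is positive. Assumption \ref{a:stakes}(a) holds, and $d\ge2$ because a segment is a parallelotope. Constants in this proof may depend on the density. Let $B$ clear the market for $n=1$, with menu $(x,p,y)$, ballot $\phi$, and covariance $A$. With $n$ senders, $B/\sqrt n$ clears the market with the same ballots, so $\Pi/\sqrt n$ converges to a positive number.

Suppose that the theorem fails. Write $\phi_i=\phi(\theta_i)$ and $S_n=n^{-1/2}\sum_i\phi_i$. By Theorem \ref{thm:rigid}, along a subsequence there are dominant-strategy rules $q_n$ with
\begin{equation}\label{eq:conv}
\E|q_n-T(S_n)|^2\to0.
\end{equation}

Let $\mathcal E$ contain one unit vector for each class of parallel edges of $Q$. The function $h$ is piecewise linear, and across the normal cone of an edge its gradient jumps by the edge vector. Its distributional Hessian is therefore $\sum_{e\in\mathcal E}ee^\top\nu_e$, where $\nu_e$ is a positive combination of surface measures on $(d-1)$-dimensional cones in $e^\perp$. In particular,
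\[
B=\sum_{e\in\mathcal E}w_e\,ee^\top\qquad\text{with every }w_e>0.
\]
The set $\mathcal E$ is linearly dependent. Otherwise it would be a basis, and the Hessian of $h$ would be diagonal in the coordinates $e\cdot z$. Then $h$ would be a sum of functions of these coordinates, and $Q$ would be a sum of $d$ segments.

\medskip\noindent\emph{Step 1. For each $e\in\mathcal E$, we have $e\cdot\phi=f_e(e\cdot\theta)$ almost surely, with $f_e$ bounded and nondecreasing.} Let $\theta,\theta'$ be independent types, and let $J(\theta,\theta')$ be the indicator of the event
\[
(e\cdot\theta-e\cdot\theta')\big(e\cdot\phi(\theta)-e\cdot\phi(\theta')\big)<0.
\]
Put $\beta(\theta)=\E_{\theta'}[J(\theta,\theta')(\theta-\theta')]$ and $\Gamma=\E[\beta\phi^\top]$. Since $J$ is symmetric, $\E\beta=0$, and $e\cdot\Gamma e<0$ unless $J=0$ almost surely.

Adding two dominant-strategy constraints gives
\[
(\theta-\theta')\cdot\big(q_n(\theta,\theta_{-i})-q_n(\theta',\theta_{-i})\big)\ge0.
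\]
Multiplying by $J$ and integrating yields $\E[\beta_i\cdot q_n\mid\theta_{-i}]\ge0$, where $\beta_i=\beta(\theta_i)$. Choose a smooth, compactly supported $g\ge0$ with $\int g\,d\nu_e>0$ that vanishes on $(e')^\perp$ for every other $e'\in\mathcal E$. Since $S_n-\phi_i/\sqrt n$ depends only on $\theta_{-i}$, Taylor's theorem gives
\begin{align*}
0&\le\frac1{\sqrt n}\sum_i\E\big[g(S_n-\phi_i/\sqrt n)\,\beta_i\cdot q_n\big]\\
&=\E\big[q_n\cdot\big(g(S_n)W_n-\Gamma_n\nabla g(S_n)\big)\big]+O(n^{-1/2}),
\end{align*}
where $W_n=n^{-1/2}\sum_i\beta_i$ and $\Gamma_n=n^{-1}\sum_i\beta_i\phi_i^\top$.

Now $W_n$ is bounded in $L^2$ and $\Gamma_n\to\Gamma$ in $L^2$. By \eqref{eq:conv}, we may replace $q_n$ by $T(S_n)$. The pair $(S_n,W_n)$ converges in law to a normal pair $(Z,W)$ with $\E[W\mid Z]=\Gamma A^{-1}Z$, and $T$ is continuous almost everywhere. Writing $\gamma_A$ for the density of $Z$, we obtain in the limit
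\begin{align*}
0&\le\E\big[T(Z)\cdot\Gamma\big(g(Z)A^{-1}Z-\nabla g(Z)\big)\big]\\
&=-\int\nabla h\cdot\Gamma\,\nabla(g\gamma_A)\,dz=(e\cdot\Gamma e)\int g\gamma_A\,d\nu_e.
\end{align*}
Hence $J=0$ almost surely. The support of the law of $(e\cdot\theta,e\cdot\phi)$ therefore contains no two points whose coordinates are ordered in strictly opposite ways. Such a set is the graph of a nondecreasing function, except over countably many points. Since $e\cdot\theta$ has no atoms, the claim follows.

\medskip\noindent\emph{Step 2. Some of the $f_e$ are affine.} Take a minimal dependent set $\mathcal C\subset\mathcal E$. It has at least three members, and its linear relation $\sum_{e\in\mathcal C}\alpha_ee=0$ is unique up to scale, with all $\alpha_e\ne0$. By Step 1, $\sum_{e\in\mathcal C}\alpha_ef_e(e\cdot\theta)=0$ almost everywhere on $O$.

The distributional gradient of $f_e(e\cdot\theta)$ is $u_e\,e$, where $u_e$ is a scalar distribution whose derivatives along $e^\perp$ vanish. Thus $\sum_{e\in\mathcal C}\alpha_eu_ee=0$. Applying this to test functions and using uniqueness of the relation shows that the $u_e$, $e\in\mathcal C$, coincide. Two distinct hyperplanes span $\R^d$, so this common distribution is a constant $a$. We may therefore take $f_e(t)=at+c_e$ for $e\in\mathcal C$. Because $A$ is nonsingular, $a>0$.

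\medskip\noindent\emph{Step 3. An entry fee gives a contradiction.} For each $e\in\mathcal E$, writing $t=e\cdot\theta$, the triple
\[
x_e=w_ef_e(t)\,e,\qquad p_e=w_e\Big(tf_e(t)-\int_0^tf_e\Big),\qquad y_e=w_ef_e(0)\,e
\]
is a bounded menu. The sum of these menus has allocation $B\phi=x$. Its indirect utility and that of $(x,p,y)$ are convex on $O$, with the same gradient almost everywhere, so they differ by a constant. At $0$ the first vanishes and the second is nonnegative. Hence $p\le\sum_ep_e$ almost surely, and
\[
\E[\phi\cdot x]=\E p\le\sum_e\E p_e\le\sum_e\E[\phi\cdot x_e]=\E[\phi\cdot x].
\]
It follows that $\E p_e=\E[\phi\cdot x_e]$ for each $e$. Let $D=a\sum_{e\in\mathcal C}w_eee^\top$, which has rank at least two, and let $U=\frac12\theta\cdot D\theta$. Summing over $\mathcal C$ and using $\E\phi=0$ gives $\E U=\E[\phi\cdot D\theta]$.

For $\tau\in(0,1)$, consider the menu with outside option $0$ that assigns $(D\theta,U+\tau)$ if $U\ge\tau$, and $(0,0)$ otherwise. Apply \eqref{eq:virtual} to it and subtract the last equality:
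\[
\tau\Pr(U\ge\tau)\le\E\big[(U-\phi\cdot D\theta)\mathbf 1\{U<\tau\}\big]\le K\sqrt\tau\,\Pr(U<\tau).
\]
Here we used that $\phi$ is bounded and $|D\theta|\le K\sqrt U$. The density and its support are bounded and $D$ has rank at least two, so $\Pr(U<\tau)\le K\tau$. Thus $\tau(1-K\tau)\le K\tau^{3/2}$, which fails for small $\tau$.\qed

\subsection{Proof of Proposition \ref{prop:veto}}

Fix a sender. The compact convex set $\{\E[\rho(\theta)\theta]:0\le\rho\le1\}$ has support function $\E(e\cdot\theta)_+$, so it contains the ball of radius $\eta$. Choose $\rho$ with $\E[\rho\theta]=-(\eta/\sqrt d)(1,\dots,1)$. Then $\eta\le\E\rho\le1$. Let $\bar\rho=\rho/\E\rho$.

With $y=0$, (IC) for $\theta$ and (IR) for $\theta'$ give
\[
p(\theta)\le\theta\cdot x(\theta)+(\theta'-\theta)\cdot x(\theta').
\]
Draw $\theta$ from $F$ and, independently, $\theta'$ from $\bar\rho\,dF$. Then $\E p\le\E[\phi\cdot x]$, where $\phi=\theta+\bar\rho(\theta)(\theta-\E\theta)$. We have $|\phi|\le3/\eta$, and every coordinate of $\E\phi=\E[\bar\rho\theta]$ is at most $-\eta/\sqrt d$. Since $Q\subset[0,1]^d$, total revenue is at most $\sum_{j=1}^d\E(\sum_i\phi_{ij})_+$. By Hoeffding's inequality, each inner sum is positive with probability at most $e^{-cn}$. It is also at most $3n/\eta$, which gives the result.\qed

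\subsection{Proof of Proposition \ref{prop:general}}

Let $\mathcal H$ be the space of mean-zero functions in $L^2(F;\R^d)$, and let $\ell(\phi)=H_{\Cov(\phi)}(0)$. By the isonormal representation and \eqref{eq:coercive}, $\ell$ is a norm on $\mathcal H$ equivalent to the usual one. Let $\ell^*$ be its dual norm. For $\phi\in\Phi$, the argument for \eqref{eq:upper} gives $\Pi\le\E h(\sum_i\phi(\theta_i))$. By the central limit theorem and boundedness in $L^2$, $\limsup\Pi/\sqrt n\le\ell(\phi)$.

Let $L=\liminf\Pi/\sqrt n$. It remains to show that if $L<\infty$, then some $\phi\in\Phi$ has $\ell(\phi)\le L$.

Take a bounded menu, shifted so that $\E x=0$, and any $t>0$ with $t\ell^*(x)\le1$. If $x\ne0$, write $x=Mv$, where $v$ is bounded with mean zero and identity covariance. For all $D$,
\[
\tr(D^\top tM)=t\,\E[Dv\cdot x]\le\ell(Dv)=\E h(DN).
\]
The right side is the support function of the projection of $\G$ onto its second component. Hence $(\bar q,tM)\in\G$ for some $\bar q\in Q$. Fix $\varepsilon\in(0,1)$. For large $n$, Theorem \ref{thm:border}(ii), with scores $v(\theta_i)/\sqrt n$, shows that the rules
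\[
(1-\varepsilon)\big(\bar q+tx/\sqrt n\big)+\varepsilon q^\circ
\]
are feasible. If $x=0$, this holds trivially with $\bar q=q^\circ$. For large $n$, the threat $(1-\varepsilon)(\bar q+ty/\sqrt n)+\varepsilon q^\circ$ also lies in $Q$. Scaling prices accordingly gives $\Pi\ge(1-\varepsilon)t\sqrt n\,\E p$. We conclude that $\E p\le L\ell^*(x)$.

Thus the convex cone of pairs $(x-\E x,\E p)$ generated by bounded menus is disjoint from the open convex cone $\{(x,a)\in\mathcal H\times\R:a>L\ell^*(x)\}$. The second cone contains $(0,1)$, so a separating hyperplane is the graph of a linear functional $x\mapsto\E[\phi\cdot x]$ with $\phi\in\mathcal H$. Then $\E p\le\E[\phi\cdot x]$ for every bounded menu, and $\E[\phi\cdot x]\le L\ell^*(x)$ for every $x\in\mathcal H$. The first property says that $\phi\in\Phi$, and the second that $\ell(\phi)\le L$.\qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

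Alaei, S., H. Fu, N. Haghpanah, J. Hartline, and A. Malekian (2012). Bayesian optimal auctions via multi- to single-agent reduction. \emph{Proceedings of EC}.

Al-Najjar, N., and R. Smorodinsky (2000). Pivotal players and the characterization of influence. \emph{Journal of Economic Theory} 92.

Armstrong, M. (1996). Multiproduct nonlinear pricing. \emph{Econometrica} 64.

Bergemann, D., A. Bonatti, and A. Smolin (2018). The design and price of information. \emph{American Economic Review} 108.

Bhattacharya, R., and R. Ranga Rao (1976). \emph{Normal Approximation and Asymptotic Expansions}. Wiley.

Boleslavsky, R., and A. Kolb (2024). The design and price of influence. arXiv preprint.

Border, K. (1991). Implementation of reduced form auctions: A geometric approach. \emph{Econometrica} 59.

Cai, Y., C. Daskalakis, and S. M. Weinberg (2012). Optimal multi-dimensional mechanism design: Reducing revenue to welfare maximization. \emph{Proceedings of FOCS}.

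Cai, Y., N. Devanur, and S. M. Weinberg (2016). A duality based unified approach to Bayesian mechanism design. \emph{Proceedings of STOC}.

Eguia, J., and D. Xefteris (2021). Implementation by vote-buying mechanisms. \emph{American Economic Review} 111.

Gershkov, A., J. Goeree, A. Kushnir, B. Moldovanu, and X. Shi (2013). On the equivalence of Bayesian and dominant strategy implementation. \emph{Econometrica} 81.

Goeree, J., and A. Kushnir (2023). A geometric approach to mechanism design. \emph{Journal of Political Economy Microeconomics} 1.

Goeree, J., and J. Zhang (2017). One man, one bid. \emph{Games and Economic Behavior} 101.

Gopalan, P., N. Nisan, and T. Roughgarden (2015). Public projects, Boolean functions and the borders of Border's theorem. arXiv:1504.07687.

G\"uth, W., and M. Hellwig (1986). The private supply of a public good. \emph{Journal of Economics}, Supplement 5.

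Hellwig, M. (2003). Public-good provision with many participants. \emph{Review of Economic Studies} 70.

Jehiel, P., B. Moldovanu, and E. Stacchetti (1996). How (not) to sell nuclear weapons. \emph{American Economic Review} 86.

Jehiel, P., B. Moldovanu, and E. Stacchetti (1999). Multidimensional mechanism design for auctions with externalities. \emph{Journal of Economic Theory} 85.

Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101.

Khot, S., G. Kindler, E. Mossel, and R. O'Donnell (2007). Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM Journal on Computing} 37.

Kolesnikov, A., F. Sandomirskiy, A. Tsyvinski, and A. Zimin (2022). Beckmann's approach to multi-item multi-bidder auctions. arXiv:2203.06837.

Lalley, S., and E. G. Weyl (2014). Nash equilibria for quadratic voting. arXiv:1409.0264.

Mailath, G., and A. Postlewaite (1990). Asymmetric information bargaining problems with many agents. \emph{Review of Economic Studies} 57.

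Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.

Rob, R. (1989). Pollution claim settlements under private information. \emph{Journal of Economic Theory} 47.

Roberts, K. (1979). The characterization of implementable choice rules. In \emph{Aggregation and Revelation of Preferences}. North-Holland.

Rochet, J.-C., and P. Chon\'e (1998). Ironing, sweeping, and multidimensional screening. \emph{Econometrica} 66.

Xi, J., and H. Xie (2021). Strength in numbers: Robust mechanisms for public goods with many agents. arXiv:2101.02423.

Yao, A. C.-C. (2017). Dominant-strategy versus Bayesian multi-item auctions: Maximum revenue determination and comparison. \emph{Proceedings of EC}.

Yin, Z. (2026). Optimal multi-item auctions and the cost of dominant strategies. arXiv:2612.20462.
\par}

\end{document}
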